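\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\bchi{{\boldsymbol\chi}}
\def\PGL{\mathrm{PGL}_2}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{defin}{Definition}

\title{Additive decomposition of geometric progressions and products of sumsets in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for an absolute constant $c>0$, a geometric progression modulo a prime $p$ with between $p^{1-c}$ and $cp$ terms is not a nontrivial sumset, and none of its nonzero shifts is a nontrivial product set. This follows from an optimal bound for the sumsets contained in any large set with small multiplicative doubling. We also prove the optimal estimate $|\cS\cS|\gg(p|\cS|)^{1/2}$ for every nontrivial direct sum $\cS=\cA+\cB$ with at least $p^{1-c}$ elements.
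\end{abstract}

\section{Introduction}

Let $p$ be a prime. For $\cA,\cB\subset\F_p$ we denote by $\cA+\cB$ and $\cA\cB$ the sets of all sums $a+b$ and of all products $ab$ with $a\in\cA$, $b\in\cB$.

\begin{defin}
A representation $\cS=\cA+\cB$, respectively $\cS\setminus\{0\}=\cA\cB$, with $|\cA|,|\cB|\ge2$ is called a nontrivial additive, respectively multiplicative, decomposition of $\cS$.
\end{defin}

One expects that a set which is structured with respect to one field operation is, with rare exceptions, indecomposable with respect to the other. For arithmetic progressions of length less than $cp$ this is the theorem of Garaev and Konyagin~\cite{GK}. With the operations interchanged, the problem goes back to S\'ark\"ozy~\cite{Sark} and Shparlinski~\cite{Shp}. After the work of Hanson and Petridis~\cite{HP}, it was solved for quadratic residues by Kalmynin~\cite{Kal} and for all multiplicative subgroups by Rudnev and Tyrrell~\cite{RT}. Shifted subgroups were treated by Kim, Yip and Yoo~\cite{KYY}. Recently Cochrane~\cite{Coc} proved that a sumset inside a proper subgroup has a summand of size $O(p^{2/5})$.

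These proofs use the equation $x^d=1$ of the subgroup, so they do not apply to a geometric progression or to a general set with small product set. Over the reals such sets were shown to be indecomposable by Shkredov and Zhelezov~\cite{SZ}; see also~\cite{Shk} for subgroups of order less than $p^{2/3-\varepsilon}$. For large sets in $\F_p$ the usual incidence argument falls short. Even with Lewko's Szemer\'edi--Trotter theorem~\cite{Lew}, it derives from $\cA+\cB\subset\cS$ at best $|\cA||\cB|\ll|\cS\cS|^2/|\cS|$, which is always compatible with $\cA+\cB=\cS$. We replace the denominator $|\cS|$ by $p$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $\cS\subset\F_p^*$ satisfy
$$
|\cS|\ge p^{1-\delta},\qquad |\cS\cS|\le|\cS|\,(p/|\cS|)^{1/7}.
$$
Let $|\cA|,|\cB|\ge2$. Assume that either $\cA+\cB\subset\cS\cup\{0\}$, or $\cA,\cB\subset\F_p^*$ and $\cA\cB+1\subset\cS\cup\{0\}$. Then
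$$
\min\{|\cA||\cB|,\,p\}\ll\frac{|\cS\cS|^2}{p}.
$$
\end{theorem}

For any $\cS$ there is $t\ne0$ with $|\cS\cap(\cS-t)|\ge|\cS|(|\cS|-1)/p$. Hence, when $|\cS\cS|\ll|\cS|$, the bound is attained by $\cA=\{0,t\}$ and $\cB=\cS\cap(\cS-t)$. For sumsets in a subgroup it can also be deduced from~\cite{Coc} and the Weil bound.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that if $\cS\subset\F_p^*$ and
$$
p^{1-c}\le|\cS|\le cp,\qquad |\cS\cS|\le|\cS|\,(p/|\cS|)^{1/7},
$$
then $\cS$ has no nontrivial additive decomposition, and no shift $\cS-\xi$ with $\xi\ne0$ has a nontrivial multiplicative decomposition. This applies, in particular, to every geometric progression with cardinality in this range.
\end{corollary}

Garaev~\cite{Gar} proved the optimal sum-product estimate
$$
\max\{|\cS+\cS|,|\cS\cS|\}\gg(p|\cS|)^{1/2}\qquad(|\cS|>p^{2/3}).
$$
Our second result shows that for a large direct sum the product set alone is of this size. Let $E(\cA,\cB)$ be the number of solutions of $a+b=a'+b'$ with $a,a'\in\cA$ and $b,b'\in\cB$.

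\begin{theorem}\label{thm:sp}
There is an absolute constant $\delta>0$ such that if $|\cA|,|\cB|\ge2$ and
$$
N=\frac{|\cA|^2|\cB|^2}{E(\cA,\cB)}\ge p^{1-\delta},
$$
then
$$
|(\cA+\cB)(\cA+\cB)|\gg(pN)^{1/2}.
$$
\end{theorem}

If the sums $a+b$ are distinct, then $N=|\cA+\cB|$. To see that the estimate is optimal, take a long geometric progression $\cP$ and choose $t$ as above. There is a set $\cB\subset\cP\cap(\cP-t)$, disjoint from $\cB+t$, with $|\cB|\gg|\cP|^2/p$. The sum $\{0,t\}+\cB$ is direct, and its product set has fewer than $2|\cP|$ elements.

Our method needs the sets to be large, and the value of $\delta$ it gives is very small. We do not know whether $N$ can always be replaced by $|\cA+\cB|$ in Theorem~\ref{thm:sp}.

\bigskip

The proofs run as follows. If $\cA+\cB$ has multiplicative structure, then a certain linear combination of many character sums with four singular points is large on average over $\cA^4$. Up to phases, these sums depend only on the cross-ratio of the four points. As functions of the cross-ratio they behave like independent random variables, so the combination is rarely large. On the other hand, in a prime field a set of size about $p^{1/2}$ determines a positive proportion of all cross-ratios. The phases are controlled by a multiplicative smoothing, and the two theorems differ only in how it is chosen.

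Implied constants are absolute unless a subscript indicates otherwise.

\section{The distribution of cross-ratios}

Over the complex numbers the next estimate follows from the work of Solymosi and Tardos~\cite{ST}. Incidence bounds of this strength in positive characteristic began with Lewko's use of the polynomial method~\cite{Lew}; see also~\cite{PC} for curves. We claim no novelty for the lemma, but include a proof of the form that we need.

\begin{lemma}\label{lem:rich}
There is an absolute constant $c_0>0$ such that the following holds. Let $\cR\subset\F_p$, $|\cR|=n\le c_0p^{1/2}$ and $3\le k\le n$. Then the number of $g\in\PGL(\F_p)$ sending at least $k$ elements of $\cR$ into $\cR$ is $O(n^6/k^5)$.
\end{lemma}

\begin{proof}
Call such maps rich. A map is determined by three points of its graph, so we may assume that $k\ge20$. Put
$$
t=\lceil800n^2/k^2\rceil,\qquad d=\lfloor kt/8\rfloor .
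$$
If $c_0$ is small, then $2d+2t<kt/2<p$.

We work over $\overline\F_p$. For $g(x)=(g_1x+g_2)/(g_3x+g_4)$ define the \emph{leaf} of $g$ to be the curve
$$
(x,y,s,z)=\Bigl(x,\ g(x),\ g'(x),\ \frac{g_3}{g_3x+g_4}\Bigr),\qquad g(x)\ne\infty .
$$
Since $g(x+v)=y+sv/(1+zv)$, this identifies the variety of pairs $(x,g)$ with $g(x)\ne\infty$ and the open set $U=\{s\ne0\}$ of affine $4$-space. Differentiation along the leaves is given by
$$
D=\partial_x+s\partial_y-2sz\partial_s-z^2\partial_z .
$$
The bidegree of a polynomial will mean its degrees in $(x,y)$ and in $(s,z)$. The operator $D$ raises it by at most $(0,1)$.

Let $G$ have bidegree at most $(d,t)$. Its restriction to a leaf, multiplied by $(g_3x+g_4)^{d+2t}$, is a polynomial in $x$ of degree at most $2d+2t$. Therefore:

\smallskip
$(*)$ \emph{$G$ vanishes on a leaf if all $D^iG$ with $i<t$ vanish at $k/2$ or more of its points, or if all $D^iG$ with $i<p$ vanish at one of its points.}
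\smallskip

For $\pi\in\cR^2$ let $\Pi_\pi$ be the plane $(x,y)=\pi$. We require that
\begin{equation}\label{eq:cond}
D^iG=0\quad\text{on }\Pi_\pi\qquad(0\le i<t)
\end{equation}
for every $\pi\in\cR^2$. These are at most $3n^2t^3$ linear conditions on at least $k^2t^4/256>3n^2t^3$ coefficients. Fix a solution $G\ne0$.

Suppose that an irreducible factor $Q$ of $G$ satisfies $DQ=RQ$ for a polynomial $R$. Then $D^iG=Q\,(D+R)^i(G/Q)$, so $G/Q$ satisfies~\eqref{eq:cond} at $\pi$ unless $Q$ vanishes on $\Pi_\pi$. In the latter case $(*)$ shows that $Q$ vanishes on the leaves of all maps whose graph contains $\pi$. These leaves fill an irreducible hypersurface of $U$. Hence $Q$ determines $\pi$, and $Q$ has positive degree in $(s,z)$. We remove from $G$ all irreducible factors with $Q\mid DQ$. The resulting polynomial $G_1$ satisfies~\eqref{eq:cond} at all but at most $t$ points $\pi$.

Only $O(t^3/k^3)$ graphs contain $k/2$ or more of these exceptional points. By $(*)$, the leaves of the other rich maps lie in $\{G_1=0\}$, so we may assume that $G_1$ is not constant. Let $H$ be the product of its distinct irreducible factors. Then $H$ and $DH$ are coprime, and every $D^iH$ vanishes on the leaves in question.

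Take closures in $\P^2\times\P^2$, and let $h_1,h_2$ be the two hyperplane classes. Let $V$ run over the components of $\{H=DH=0\}$ which meet $U$. They are surfaces, and we denote their intersection multiplicities by $e_V$. B\'ezout's theorem gives
\begin{equation}\label{eq:bez}
\sum_Ve_V\,(h_1^2\cdot V)\le t(t+1),\qquad \sum_Ve_V\,(h_1h_2\cdot V)\le d(2t+1).
\end{equation}

\emph{Case 1: some $D^iH$ with $i<p$ does not vanish on $V$.} Take the least such $i$, so that $i\ge2$. In the local ring of affine $4$-space along $V$, let $I_j$ be the ideal of those $f$ for which $f,Df,\dots,D^{j-1}f$ vanish on $V$. The function $f_0=D^{i-1}H$ vanishes on $V$ and $Df_0$ does not. Hence $f_0^j\in I_j\setminus I_{j+1}$ for $0\le j<p$. Since $H,DH\in I_{i-1}$, we get $e_V\ge i-1$.

Each leaf in $V$ gives a component of $V\cap\{D^iH=0\}$ of positive $h_1$-degree. So the number of these leaves is at most
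$$
h_1\bigl(dh_1+(t+i)h_2\bigr)\cdot V\le e_V\bigl(d\,(h_1^2\cdot V)+(t+2)(h_1h_2\cdot V)\bigr).
$$
By~\eqref{eq:bez}, this case contributes $O(dt^2)$ maps.

\emph{Case 2: all $D^iH$ with $i<p$ vanish on $V$.} By $(*)$, every leaf meeting $V$ lies in $\{H=DH=0\}$. As $V$ is a component of this set, $V\cap U$ is the union of the leaves of the maps in an irreducible curve $\cC\subset\PGL\subset\P^3$. The fibre of $V\cap U$ over a point $(x,y)$ is the section of $\cC$ by the plane
\begin{equation}\label{eq:plane}
y(g_3x+g_4)=g_1x+g_2 .
\end{equation}
These planes have no common point, so the generic one misses the finite set $\overline\cC\setminus\cC$. Thus $h_1^2\cdot V=\deg\cC$. At most two of the planes~\eqref{eq:plane} with $(x,y)\in\cR^2$ contain $\cC$. Consequently $\cC$ contains at most $n^2\deg\cC/(k-2)$ rich maps. By~\eqref{eq:bez}, this case contributes $O(n^2t^2/k)$ maps.

Since $t\ll n^2/k^2$ and $d\ll n^2/k$, all three contributions are $O(n^6/k^5)$.
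\end{proof}

The cross-ratio of distinct $r_1,r_2,r_3,r_4\in\F_p$ is the image of $r_3$ under the map in $\PGL(\F_p)$ which sends $r_1,r_2,r_4$ to $0,1,\infty$.

\begin{lemma}\label{lem:cr}
Let $\cR\subset\F_p$, $|\cR|\ge4$. Let $P(\lambda)$ be the probability that a random quadruple of distinct elements of $\cR$ has cross-ratio $\lambda$. Then
$$
\sum_\lambda P(\lambda)^2\ll\frac1{\min\{|\cR|^2,p\}}.
$$
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Let first $n=|\cR|\le c_0p^{1/2}$. Two quadruples with equal cross-ratios differ by an element of $\PGL(\F_p)$. By Lemma~\ref{lem:rich}, the number of such pairs is
$$
\ll\sum_{j\ge2}2^{4j}\cdot n^62^{-5j}\ll n^6 ,
$$
as required. For a larger $\cR$, the distribution $P$ is the average of the corresponding distributions for its subsets of size $\lfloor c_0p^{1/2}\rfloor$, and the claim follows by convexity.
\end{proof}

\section{Some facts on character sums}

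All multiplicative characters, including the trivial one, are extended by $\chi(0)=0$. We use the Weil bound in the following form.

\begin{lemma}\label{lem:weil}
If $r_1,\dots,r_k\in\F_p$ are distinct and the characters $\chi_1,\dots,\chi_k$ are not all trivial, then $\sum_{x\in\F_p}\prod_i\chi_i(x-r_i)\ll_kp^{1/2}$.
\end{lemma}

Below, $\bchi=(\chi_1,\chi_2,\chi_3,\chi_4)$ always denotes a quadruple of nontrivial characters with $\chi_1\chi_2\chi_3\chi_4=1$. For $\mathbf z\in(\F_p^*)^4$ and $\lambda\ne0,1$ put
$$
\bchi(\mathbf z)=\prod_{i=1}^4\chi_i(z_i),\qquad
H_\bchi(\lambda)=\sum_{y\in\F_p}\chi_1(y)\chi_2(y-1)\chi_3(y-\lambda).
$$

\begin{lemma}\label{lem:sub}
Let $r_1,\dots,r_4$ be distinct, with cross-ratio $\lambda$. There is $\mathbf z\in(\F_p^*)^4$ such that for every $\bchi$
$$
\sum_{x\in\F_p}\prod_{i=1}^4\chi_i(x-r_i)=\bchi(\mathbf z)H_\bchi(\lambda)+O(1).
$$
\end{lemma}

\begin{proof}
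Substitute $x=r_4+z_4/(y-y_0)$, where $z_4$ and $y_0$ are chosen so that $y_1=0$, $y_2=1$, $y_3=\lambda$ correspond to $r_1,r_2,r_3$. For $i\le3$ we then have $x-r_i=z_i(y-y_i)/(y-y_0)$ with $z_i\ne0$. The denominators cancel because $\chi_1\chi_2\chi_3\chi_4=1$. The error comes from $y=y_0$.
\end{proof}

We call $\bchi$ \emph{special} if at least two of the characters $\chi_1\chi_2$, $\chi_1\chi_3$, $\chi_1\chi_4$ have order dividing $60$. The next lemma follows the standard treatment of sums of products of trace functions; see~\cite[\S1.8]{Katz} and~\cite{FKM}.

\begin{lemma}\label{lem:mom}
Let $p$ be odd and let $q$ be a positive integer. For any complex numbers $v_\bchi$ indexed by the non-special quadruples,
$$
\sum_{\lambda\ne0,1}\Bigl|\sum_\bchi v_\bchi H_\bchi(\lambda)\Bigr|^{2q}
\ll_q p^{q+1}\Bigl(\sum_\bchi|v_\bchi|^2\Bigr)^q+p^{q+1/2}\Bigl(\sum_\bchi|v_\bchi|\Bigr)^{2q}.
$$
\end{lemma}

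\begin{proof}
Up to a sign and a product of two Gauss sums, $H_\bchi$ is Katz's hypergeometric sum attached to the lists $(\chi_1\chi_3,1)$ and $(\overline\chi_4,\chi_3)$. The lists are disjoint, since all $\chi_i$ are nontrivial. By~\cite[Theorem 8.4.2]{Katz}, $p^{-1/2}H_\bchi$ is therefore the trace function of a lisse sheaf $\cF_\bchi$ of rank $2$ on $\P^1\setminus\{0,1,\infty\}$ which is tame, pure of weight $0$ and geometrically irreducible. The characters of its local monodromy at $0$ and $\infty$ are given by the two lists. At $1$ the monodromy is a pseudoreflection with determinant $\overline{\chi_1\chi_4}$. Thus, up to inversion, the ratios of the two local characters at $0,1,\infty$ are
\begin{equation}\label{eq:ratios}
\chi_1\chi_3,\qquad\chi_1\chi_4,\qquad\chi_1\chi_2 .
\end{equation}

If $\bchi$ is not special, the geometric monodromy group of $\cF_\bchi$ contains $\mathrm{SL}_2$. Otherwise its projective image would be $A_4$, $S_4$ or $A_5$, or would lie in the normalizer of a torus. The first three groups have exponent dividing $60$. In the normalizer, the elements outside the torus have order $2$, so two of the three inertia groups would map into the torus. A tame double cover of $\P^1$ branched over at most one point is geometrically trivial. So the whole image would lie in the torus, contrary to irreducibility.

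Call $\bchi$ and $\bchi'$ equivalent if the adjoint sheaves $\mathfrak{sl}(\cF_\bchi)$ and $\mathfrak{sl}(\cF_{\bchi'})$ are geometrically isomorphic. Then the characters~\eqref{eq:ratios} agree up to inversion. Their product is $\chi_1^2$, so each class has at most $16$ members.

Expand the $2q$-th power. Each term involves the trace function of a tensor product of $2q$ sheaves $\cF_\bchi$ or their duals. Suppose that one factor, say $\cF$, is equivalent to none of the others. The joint geometric monodromy group is reductive. Its Lie algebra has a unique simple ideal $\mathfrak s$ which maps isomorphically onto $\mathfrak{sl}(\cF)$, and this ideal is stable under the group. If $\mathfrak s$ acted nontrivially on another factor, it would identify the two adjoint sheaves. Hence the tensor product is a sum of copies of the standard representation of $\mathfrak s$, and has no coinvariants. By tameness its first compactly supported cohomology has dimension $4^q$. Deligne's theorem~\cite{Del} now bounds the corresponding sum over $\lambda$ by $4^qp^{q+1/2}$.

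In the remaining terms each class that occurs does so at least twice. For them we use the trivial bound $4^qp^{q+1}$. Let $s_\kappa$ be the sum of $|v_\bchi|$ over a class $\kappa$. For $j\ge2$,
$$
\sum_\kappa s_\kappa^j\le\Bigl(\sum_\kappa s_\kappa^2\Bigr)^{j/2}\le\Bigl(16\sum_\bchi|v_\bchi|^2\Bigr)^{j/2}.
$$
Summing over the partitions of the $2q$ factors into blocks of size at least $2$ completes the proof.
\end{proof}

\section{The main estimate}

Averages $\E$ and norms $\|\cdot\|_r$ refer to the uniform probability measure on $\F_p^*$ or on a power of it. We write
$$
\widehat f(\chi)=\E_yf(y)\overline\chi(y),\qquad f*g(x)=\E_yf(y)g(x/y),\qquad \widetilde f(x)=f(1/x).
$$
A \emph{density} is a nonnegative function on $\F_p^*$ with average $1$, and we identify it with a probability distribution. Functions on $\F_p^*$ are given the value $0$ at $0$.

Let $\varphi(a,b)$ be either $a+b$ or $ab+1$; in the second case we assume that $\cA,\cB\subset\F_p^*$. Then
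$$
\varphi(a,x)=\alpha_a(x-r_a),
$$
where $\alpha_a\ne0$ and the roots $r_a$, $a\in\cA$, are distinct. As $|\cA|,|\cB|\ge2$, at least half of the pairs $(a,b)\in\cA\times\cB$ have $\varphi(a,b)\ne0$. Let $\mu$ be the density of $\varphi(a,b)$ for a random such pair. For any density $\nu$ put
$$
u_\nu=\mu*\widetilde\mu*\nu*\widetilde\nu=\sum_\chi|\widehat\mu(\chi)\widehat\nu(\chi)|^2\chi .
$$

\begin{proposition}\label{prop}
There are absolute constants $\delta_0,\rho_0>0$ with the following property. Let $\mu$ be supported on $\cS\subset\F_p^*$, and let $\rho=|\cS\cS|/(p-1)$ satisfy
$$
p^{-\delta_0}\le\rho\le\rho_0,\qquad|\cS|\ge\rho^2(p-1).
$$
Assume that there is a density $\nu$ with
\begin{equation}\label{eq:nu}
\|\nu\|_2\le\rho^{-301},\qquad\|u_\nu\|_4^4\ge\rho^{-2.1}.
\end{equation}
Then $|\cA||\cB|\ll\rho^2p$.
\end{proposition}

\begin{proof}
Put $L=\rho^{-301}$, $q=25000$ and $\delta_0=10^{-9}$. Then $L^{48q}\le p^{1/2}$. We may assume that $|\cA|\le|\cB|$ and $|\cA||\cB|\ge\rho^2p$.

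\bigskip

Suppose first that $|\cA|<L^{27}$. The function
$$
h(y)=|\{s\in\cS:\ ys\in\cS\cS\}|/|\cS|
$$
is nonnegative, equals $1$ on $\cS$ and has average $\rho$. By Cauchy--Schwarz and Parseval,
$$
\sum_\chi|\widehat h(\chi)|\le(|\cS\cS|/|\cS|)^{1/2}\le L.
$$
Let $k=\min\{|\cA|,\,27\cdot301+2\}$, and take distinct $a_1,\dots,a_k\in\cA$. Lemma~\ref{lem:weil} gives
$$
|\cB|-k\le\sum_{x\in\F_p}\prod_{i=1}^kh(\varphi(a_i,x))\le\rho^kp+O(L^kp^{1/2}).
$$
We have $|\cA|\rho^k\ll\rho^2$ by the choice of $k$, and also $L^{k+27}p^{1/2}\le\rho^2p$. The assertion follows in this case.

\bigskip

From now on $|\cA|\ge L^{27}$. Put
$$
w_\chi=\widehat\mu(\chi)\widehat\nu(\chi),\qquad
\Gamma=\{\chi\ne1:\ |w_\chi|\ge L^{-3}\},\qquad
u=\sum_{\chi\in\Gamma}|w_\chi|^2\chi .
$$
Then $|w_\chi|\le1$ and $\sum_\chi|w_\chi|^2\le L^2$, so $|\Gamma|\le L^8$. The function $R=u_\nu-1-u$ satisfies $\|R\|_\infty\le L^2$ and $\|R\|_2^2\le L^{-4}$. Hence $\|R\|_4\le1$, and
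\begin{equation}\label{eq:Omega}
\Omega:=\|u\|_4^4\ge\rho^{-2.1}/16\ge1 .
\end{equation}
Let $\cQ$ be the set of quadruples $\bchi\in\Gamma^4$ with trivial product, and let $w_\bchi=\prod_iw_{\chi_i}$. Then
$$
|\cQ|\le L^{24},\qquad\Omega=\sum_{\bchi\in\cQ}|w_\bchi|^2.
$$

The set $\Gamma$ is closed under conjugation, so the function
$$
f(y)=\E_t\,\nu(t)\sum_{\chi\in\Gamma}w_\chi\chi(yt)
$$
is real. It satisfies $\E_s\,\mu(s)f(ys)=u(y)$. Consider
$$
W=\sum_{x\in\F_p}\E_y\Bigl(\frac1{|\cA|}\sum_{a\in\cA}f\bigl(y\varphi(a,x)\bigr)\Bigr)^4 .
$$
Keeping only the terms with $x\in\cB$ and using convexity, we obtain
\begin{equation}\label{eq:lower}
W\ge|\cB|\,\Omega/16 .
\end{equation}

On the other hand, $W$ is the average over $\mathbf a\in\cA^4$ of
$$
W(\mathbf a)=\E_{\mathbf t}\,\nu(t_1)\cdots\nu(t_4)\sum_{\bchi\in\cQ}w_\bchi\,\bchi(\mathbf t)\sum_{x\in\F_p}\prod_{i=1}^4\chi_i\bigl(\varphi(a_i,x)\bigr).
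$$
The quadruples $\mathbf a$ with a repeated entry form a proportion $O(1/|\cA|)$. If some entry occurs exactly once, then $W(\mathbf a)\ll L^{24}p^{1/2}$ by Lemma~\ref{lem:weil}. Those in which no entry occurs exactly once form a proportion $O(1/|\cA|^2)$, and for them $|W(\mathbf a)|\le L^{24}p$. So the quadruples with a repeated entry contribute
\begin{equation}\label{eq:diag}
\ll L^{24}\bigl(1+p/|\cA|^2\bigr)\ll|\cB|/L
\end{equation}
to $W$. Here we used $|\cB|\ge|\cA|\ge L^{27}$ and $p\le L|\cA||\cB|$.

For the other quadruples define
$$
F(\lambda,\mathbf z)=\sum_{\bchi\in\cQ}w_\bchi\,\bchi(\mathbf z)H_\bchi(\lambda),\qquad
M(\lambda)=\bigl(\E_{\mathbf z}|F(\lambda,\mathbf z)|^{2q}\bigr)^{1/(2q)}.
$$
Let $\lambda$ be the cross-ratio of $r_{a_1},\dots,r_{a_4}$. By Lemma~\ref{lem:sub} and H\"older's inequality, for some $\mathbf z$ depending on $\mathbf a$ we have
\begin{align}
|W(\mathbf a)|&\le\bigl(\E_{\mathbf t}\,\nu(t_1)\cdots\nu(t_4)\,|F(\lambda,\mathbf{tz})|^q\bigr)^{1/q}+O(L^{24})\notag\\
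&\le L^{4/q}M(\lambda)+O(L^{24}).\label{eq:Wa}
\end{align}
The last step is Cauchy--Schwarz, together with $\|\nu\|_2\le L$.

A special quadruple is determined, up to $O(1)$ choices, by any one of its entries. Since $|w_\bchi|\le\sum_i|w_{\chi_i}|^4$, the special quadruples contribute to $F(\lambda,\mathbf z)$ an amount
$$
\ll p^{1/2}\sum_{\chi\in\Gamma}|w_\chi|^4=p^{1/2}\|u\|_2^2\le(p\,\Omega)^{1/2}.
$$
To the non-special ones we apply Lemma~\ref{lem:mom}, for each fixed $\mathbf z$. This gives
$$
\sum_{\lambda\ne0,1}M(\lambda)^{2q}\ll p^{q+1}\Omega^q+p^{q+1/2}L^{48q}\ll p^{q+1}\Omega^q .
$$
Put $n=\min\{|\cA|,p^{1/2}\}$ and apply Lemma~\ref{lem:cr} to $\cR=\{r_a:a\in\cA\}$. We get
$$
\Bigl(\sum_\lambda P(\lambda)M(\lambda)\Bigr)^{q}\le\sum_\lambda P(\lambda)M(\lambda)^q\ll n^{-1}p^{(q+1)/2}\Omega^{q/2}.
$$

If $\rho_0$ is small enough, then~\eqref{eq:diag} and the error term in~\eqref{eq:Wa} together account for less than half of the lower bound~\eqref{eq:lower}. Therefore
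$$
n|\cB|^q\ll L^4p^{(q+1)/2}\Omega^{-q/2}.
$$
As $|\cA|\le|\cB|$, the left side is at least $\min\{|\cA||\cB|,p\}^{(q+1)/2}$. Squaring and using~\eqref{eq:Omega}, we find that
$$
\min\{|\cA||\cB|/p,\,1\}^{q+1}\ll L^8\Omega^{-q}\ll\rho^{2.1q-2408}\le\rho^{2(q+1)}.
$$
For small $\rho_0$ the minimum cannot equal $1$, and the proposition follows.
\end{proof}

The following lemma will be used to verify~\eqref{eq:nu}.

\begin{lemma}\label{lem:conc}
Let $\nu$ and $\omega$ be densities. If $\mu*\nu*\omega$ gives probability at least $\theta$ to a set of at most $\eta(p-1)$ elements, then
$$
\|u_\nu\|_4^4\ge\theta^8\eta^{-4}\|\omega*\widetilde\omega\|_2^{-2}.
$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, Parseval and H\"older,
$$
\theta^2/\eta\le\|\mu*\nu*\omega\|_2^2=\E\bigl(u_\nu\cdot(\omega*\widetilde\omega)\bigr)\le\|u_\nu\|_4\,\|\omega*\widetilde\omega\|_{4/3}.
$$
Since $\|\omega*\widetilde\omega\|_1=1$, the last factor is at most $\|\omega*\widetilde\omega\|_2^{1/2}$.
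\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Take $\delta=\delta_0$, and put
$$
\sigma=\frac{|\cS|}{p-1},\qquad K=\frac{|\cS\cS|}{|\cS|},\qquad\rho=K\sigma .
$$
We may assume that $\rho$ is less than a sufficiently small absolute constant, since otherwise the theorem is trivial. We have $\rho\ge\sigma\ge p^{-\delta_0}$. From $K\ll\sigma^{-1/7}$ we get $\sigma\gg\rho^{7/6}$, and hence $\sigma\ge\rho^2$.

Pl\"unnecke's inequality (see~\cite[\S6.5]{TV}) states that if $|\cS'\cS|\le K'|\cS'|$ for a nonempty $\cS'\subset\F_p^*$, then some nonempty $\cZ'\subset\cS'$ satisfies $|\cZ'\cS\cS|\le K'^2|\cZ'|$. It applies with $K'=2K$ to every $\cS'\subset\cS$ with $|\cS'|\ge|\cS|/2$. Removing such sets $\cZ'$ from $\cS$ one after another and taking their union, we find $\cZ\subset\cS$ with
$$
|\cZ|\ge|\cS|/2,\qquad|\cZ\cS\cS|\le4K^2|\cS| .
$$

Let $\nu$ and $\omega$ be the uniform densities on $\cS$ and on $\cZ$. Then
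$$
\|\nu\|_2=\sigma^{-1/2}\le\rho^{-1},\qquad\|\omega*\widetilde\omega\|_2^2\le2/\sigma,
$$
and $\mu*\nu*\omega$ is supported on $\cZ\cS\cS$. By Lemma~\ref{lem:conc},
$$
\|u_\nu\|_4^4\gg K^{-8}\sigma^{-3}=\rho^{-2}K^{-6}\sigma^{-1}\gg\rho^{-2}\sigma^{-1/7}\ge\rho^{-2-1/7}.
$$
Thus~\eqref{eq:nu} holds, and Proposition~\ref{prop} gives Theorem~\ref{thm:main}.

\bigskip

To prove the corollary, note that $(\cS-\xi)\setminus\{0\}=\cA\cB$ implies $\cA,\cB\subset\F_p^*$ and $(\xi^{-1}\cA)\cB+1\subset\xi^{-1}\cS$. So, for a nontrivial decomposition of either kind, Theorem~\ref{thm:main} yields
$$
|\cS|-1\le\min\{|\cA||\cB|,p\}\ll|\cS|\,(|\cS|/p)^{5/7}\le c^{5/7}|\cS| .
$$
This is impossible for small $c$. A geometric progression has $|\cS\cS|<2|\cS|$, and so satisfies the doubling condition when $c\le2^{-7}$.

\section{Proof of Theorem~\ref{thm:sp}}

Take $\delta=\delta_0/2$; we may assume that $p$ is large. Put
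$$
\cS=(\cA+\cB)\setminus\{0\},\qquad\rho=\frac{|\cS\cS|}{p-1}.
$$
The density $\mu$ has support $\cS$, and $\|\mu\|_2^2\le4p/N$. Hence
$$
\rho\ge\frac{|\cS|}{p-1}\ge\|\mu\|_2^{-2}\ge\frac N{4p}\ge p^{-\delta_0}.
$$
We must show that $N\ll\rho^2p$. Since $N\le p$, we may assume that $\rho$ is less than a sufficiently small absolute constant. We may also assume that $N\ge4\rho^2p$, so that
$$
\|\mu\|_2\le\rho^{-1},\qquad|\cS|\ge\rho^2(p-1).
$$
As $N\le|\cA||\cB|$, Proposition~\ref{prop} reduces the theorem to finding a density $\nu$ which satisfies~\eqref{eq:nu}. Let
$$
\Lambda=\|\mu*\widetilde\mu\|_2^2=\sum_\chi|\widehat\mu(\chi)|^4 .
$$

If $\Lambda>\rho^{-9/5}$, we take $\nu=\mu$. By H\"older's inequality,
$$
\|u_\nu\|_2^2=\sum_\chi|\widehat\mu(\chi)|^8\ge\Lambda^3\|\mu\|_2^{-4}\ge\rho^{-7/5}.
$$
Therefore $\|u_\nu\|_4^4\ge\rho^{-14/5}$, and~\eqref{eq:nu} holds.

\bigskip

Now let $\Lambda\le\rho^{-9/5}$. We use a variant of the random sampling argument of Croot and Sisask~\cite{CS}, with a bounded number of samples. Put $\theta=\rho^{1/100}$ and $k=300$. Call $y\in\F_p^*$ \emph{good} if $yx\in\cS\cS$ with probability at least $\theta$, when $x$ has distribution $\mu$. Choose $x_1,\dots,x_k$ independently with distribution $\mu$, and define
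\begin{align*}
\cT&=\{t\in\F_p^*:\ tx_1,\dots,tx_k\in\cS\},\\
\cW&=\{y\in\F_p^*:\ y\text{ is not good and }yx_1,\dots,yx_k\in\cS\cS\}.
\end{align*}
The expectation of $|\cW|$ is at most $\theta^k(p-1)=\rho^3(p-1)$. So $|\cW|\le2\rho^3(p-1)$ with probability at least $1/2$.

The number $|\cT|$ counts the points of $\cS^k$ on the orbit of $(x_1,\dots,x_k)$ under the diagonal action of $\F_p^*$. Hence the tuples in $\cS^k$ with $|\cT|\le\rho^{2k+1}(p-1)$ form a proportion at most $\rho^{2k+1}$ of $(\F_p^*)^k$. By Cauchy--Schwarz, their total probability is at most
$$
\rho^{k+1/2}\|\mu\|_2^k\le\rho^{1/2}<1/2 .
$$
We can therefore fix $x_1,\dots,x_k$ so that
$$
|\cW|\le2\rho^3(p-1),\qquad|\cT|\ge\rho^{601}(p-1).
$$
Let $\nu$ be the uniform density on $\cT$. Then $\|\nu\|_2\le\rho^{-301}$.

If $t\in\cT$ and $s\in\cS$, then $(ts)x_i=s(tx_i)\in\cS\cS$ for all $i$. Thus $ts$ is either good or belongs to $\cW$. For fixed $t$, and $s$ with distribution $\mu$, the second event has probability at most
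$$
(2\rho^3)^{1/2}\|\mu\|_2\le(2\rho)^{1/2}\le1/2 .
$$
It follows that $\mu*\nu*\mu$ gives probability at least $\theta/2$ to $\cS\cS$. Lemma~\ref{lem:conc} with $\omega=\mu$ now shows that
$$
\|u_\nu\|_4^4\gg\theta^8\rho^{-4}\Lambda^{-1}\ge\rho^{-2.12}.
$$
So~\eqref{eq:nu} holds in this case as well, and Theorem~\ref{thm:sp} is proved.

\end{document}
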